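# Stable eternal oscillations in the cosmological model based on an asymmetric scalar Higgs doublet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatially flat Friedmann model with a classical and a phantom Higgs field is studied analytically, for vacuum values of the fields that are small in Planck units. An explicit condition on the fundamental constants is found which, apart from four boundary values of the cosmological constant, is necessary and sufficient for an endless alternation of expansion and contraction. When the condition holds, an open set of solutions oscillates with finite amplitude for all past and future time. These solutions are confined by invariant three-dimensional tori, which divide the Einstein–Higgs hypersurface and asymptotically fill an explicitly described domain of it. When the condition fails, every solution with an infinite future tends to a de Sitter singular point.

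## Introduction

A spatially flat universe containing a classical and a phantom scalar field can pass from expansion to contraction and back. Xiong, Cai, Qiu, Piao and Zhang [2] found exact oscillating solutions for a potential with a direct interaction of the fields, the interaction constant being tuned to their common mass. Another cyclic two-field model was given in [3].

Ignat'ev and Kokh [1] investigated the *asymmetric scalar Higgs doublet*, whose components interact only through gravity. They found the singular points of its dynamical system and classified the sections of the constraint manifold, the *Einstein–Higgs hypersurface*. Numerical integration then revealed several types of behavior, including an oscillatory mode. Later works added kinetic [4] and potential [5] couplings, and again combined local analysis with numerical modeling. These methods leave open whether the oscillations can last forever, whether they survive a change of the initial data, and for which fundamental constants they occur.

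Questions about infinite time are usually approached through invariant tori. In cosmology, such tori have been constructed near an elliptic equilibrium of a conformally coupled model with spatial curvature [6]. A rapidly oscillating scalar field also has an adiabatic invariant [7, 8], and Arnold [9] proved that, under a nondegeneracy condition, an adiabatic invariant associated with one fast frequency is conserved perpetually. The doublet, however, has two fast frequencies. Their ratio passes through infinitely many rational values in every cosmological cycle, and passages through resonances are a known cause of the destruction of adiabatic invariance [10].

In this article we answer the three questions above for small vacuum values of the fields. In the notation (3) below, eternal oscillations exist if and only if
$$\lambda\lambda_\alpha<0\qquad\text{or}\qquad\lambda_\beta\lambda_0<0,$$
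and they then occupy an open set. The precise formulations are Statements 7 and 8.

Two properties of the model overcome the resonances. The terms that couple the two fast phases appear only in the second order of perturbation theory. In addition, the normalization of the scale factor is arbitrary, so that the tori have codimension one in the physical phase space.

Tori of codimension one are familiar for volume-preserving maps [11], and a KAM theory for contact systems is developed in [12]. We need estimates that are uniform in a singular limit, so we give the iteration, which follows Arnold's scheme, in full. We also use the Picard–Fuchs technique for Abelian integrals [13] and the device of local averaging [14]. No numerical computation is used.

## 1. Basic relations of the model

### 1.1. Dynamic equations

We use the dimensionless variables of [1], omit the index $m$ on the constants, and consider pure Higgs fields: $\alpha,\beta,\mu>0$, with both sign indicators of [1] equal to $+1$. A dot denotes $d/d\tau$, and $h=\dot a/a$. The equations are
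$$\ddot\Phi+3h\dot\Phi+\Phi-\alpha\Phi^3=0,\qquad \ddot\varphi+3h\dot\varphi-\mu^2\varphi+\beta\varphi^3=0,\qquad \dot h=\tfrac12(\dot\varphi^2-\dot\Phi^2).\tag{1}$$
They are considered on the four-dimensional Einstein–Higgs hypersurface
$$3h^2=\frac{\dot\Phi^2}2+\frac{\Phi^2}2-\frac{\alpha\Phi^4}4-\frac{\dot\varphi^2}2+\frac{\mu^2\varphi^2}2-\frac{\beta\varphi^4}4+\lambda .\tag{2}$$
At the singular points $3h^2$ equals one of the numbers
$$\lambda,\qquad \lambda_\alpha=\lambda+\frac1{4\alpha},\qquad \lambda_\beta=\lambda+\frac{\mu^4}{4\beta},\qquad \lambda_0=\lambda+\frac1{4\alpha}+\frac{\mu^4}{4\beta}.\tag{3}$$
We assume throughout that none of them is zero.

### 1.2. The rescaled system

The vacuum value of the classical field is $\delta=\alpha^{-1/2}$, and we assume $\delta\le1$. Put
$$\Phi=\delta x,\qquad \varphi=\delta y,\qquad h=\delta p,\qquad v=a^3,\qquad b=\beta/\alpha,\qquad l=\alpha\lambda_\beta,$$
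$$U(x)=\frac{x^2}2-\frac{x^4}4,\qquad W(y)=\frac b4\Big(y^2-\frac{\mu^2}b\Big)^2,\qquad E_1=\frac{\dot x^2}2+U,\qquad E_2=\frac{\dot y^2}2+W .$$
Then (1) and (2) become
$$\ddot x+3\delta p\dot x+U'=0,\qquad \ddot y+3\delta p\dot y+W'=0,\qquad \dot p=\frac\delta2(\dot y^2-\dot x^2),\qquad \dot v=3\delta pv,\tag{4}$$
$$\Sigma:\quad 3p^2=l+E_1-E_2 .\tag{5}$$
The constants $\mu,b,l$ are fixed from now on, so $\Sigma$ does not depend on $\delta$. Measure on $\Sigma$ means surface measure. The letters $C,c$ denote positive constants independent of $\delta$.

The barrier heights of $U$ and $W$ are $B_1=1/4$ and $B_2=\mu^4/4b$. Since $\alpha\lambda=l-B_2$, $\alpha\lambda_\alpha=l+B_1-B_2$ and $\alpha\lambda_0=l+B_1$, exactly one of the following cases occurs.

| Case | Signs | Range of $l$ | Singular points |
|---|---|---|---|
| I | $\lambda<0<\lambda_\alpha$ | $B_2-B_1<l<B_2$ | 12 or 16 |
| II | $\lambda_\alpha,\lambda_\beta<0<\lambda_0$ | $-B_1<l<\min(0,B_2-B_1)$ | 8 |
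| III | $\lambda_\alpha<0<\lambda_\beta$ | $0<l<B_2-B_1$ | 12 |
| IV | $\lambda>0$ | $l>B_2$ | 18 |
| V | $\lambda_0<0$ | $l<-B_1$ | 0 |

The condition in the Introduction selects cases I and II.

### 1.3. Free oscillations of the components

For $\delta=0$ the fields are independent oscillators. Both have *inner* periodic orbits, with $0<E<B$, where $B$ is the corresponding barrier. The phantom field also has *outer* orbits, with $E>B_2$. On each branch we define
$$J(E)=\frac1{2\pi}\oint\dot x\,dx,\qquad T=J'(E)=\frac1\omega,\qquad K=\frac JT .$$
Here $\omega$ is the frequency and $K$ is the time average of the squared velocity.

Write either potential as $V_0+c_2x^2/2+c_4x^4/4$, and put $\mathcal E=E-V_0$ and $M_n=\oint x^n\dot x\,dx$. The energy integral and integration by parts give, respectively,
$$M_n=2\mathcal EM_n'-c_2M_{n+2}'-\tfrac12c_4M_{n+4}',\qquad (n+1)M_n=c_2M_{n+2}'+c_4M_{n+4}'.$$
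Taking $n=0$ and $n=2$, we find
$$3M_0=4\mathcal EM_0'-c_2M_2',\qquad 5M_2+\frac{c_2}{c_4}M_0=\Big(4\mathcal E+\frac{c_2^2}{c_4}\Big)M_2'.$$
Differentiating both relations and eliminating $M_2',M_2''$ gives $16\mathcal E(\mathcal E+c_2^2/4c_4)M_0''=-3M_0$. For both fields and on every branch this reads
$$E(B-E)J''=\frac3{16}J,\qquad\text{whence}\qquad K'=1-\frac{3K^2}{16E(B-E)} .\tag{6}$$
In particular, $K'<1$ on inner branches and $K'>1$ on the outer branch. Since $J$ has a finite positive limit at a separatrix, (6) also gives
$$T\asymp\big|\ln|E-B|\big|,\qquad \frac{dT}{dJ}\to\pm\infty\quad\text{as } E\to B\mp0 .\tag{7}$$
Hence $K$ extends continuously, with $K(0)=K(B)=0$.

On an inner branch $J$ is analytic at $E=0$ and vanishes there. The power series of such a solution of (6) is unique up to a factor: $J\propto\xi+\frac3{32}\xi^2+\dots$, where $\xi=E/B$. Therefore
$$K(E)=B\,\kappa(E/B),\qquad \kappa(\xi)=\xi-\tfrac3{32}\xi^2+\dots,$$
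with the same function $\kappa$ for both fields.

We claim that $\kappa''<0$ on $[0,1)$. Differentiate the identity $\xi(1-\xi)(1-\kappa')=\frac3{16}\kappa^2$ twice. At a zero of $\kappa''$ this gives
$$\xi(1-\xi)\kappa'''=-2(1-\kappa')-\tfrac38\kappa'^2<0 .$$
But $\kappa''(0)<0$, so at the first zero we would have $\kappa'''\ge0$. The claim follows.

At $p=0$ we have $E_2=E_1+l$, and the average of $\dot p$ is $-\frac\delta2\Delta(E_1)$, where
$$\Delta(E)=K_1(E)-K_2(E+l).$$
We now determine the sign of this function.

*Case I.* Put $E_a=B_2-l$. For $E_a<E<B_1$ the phantom orbit is outer, so $K_1'<1<K_2'$.

*Case II.* Put $E_a=-l$. For $E_a<E<B_1$ both orbits are inner. The inequality $E/B_1>(E+l)/B_2$ holds at both ends of this interval, hence throughout it. Concavity of $\kappa$ gives $K_1'<K_2'$.

In both cases $0<E_a<B_1$. At $E_a$ only the term $K_2$ vanishes, and at $B_1$ only the term $K_1$ vanishes.

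*Case III.* For $0\le E\le B_1$, concavity gives
$$B_2\,\kappa\Big(\frac{E+l}{B_2}\Big)\ge B_1\kappa\Big(\frac E{B_1}\Big)+(B_2-B_1)\,\kappa\Big(\frac l{B_2-B_1}\Big)>K_1(E).$$

*Case IV.* Here $K_2(E+l)>E+l-B_2>E\ge K_1(E)$.

We have obtained the following result.

**Statement 1.** *In cases I and II, $\Delta'<0$ on $(E_a,B_1)$ and $\Delta(E_a)>0>\Delta(B_1)$. In cases III and IV, $\Delta<0$ on $[0,B_1]$.*

## 2. Qualitative analysis of solutions with an infinite future

### 2.1. Boundedness of phase trajectories

Put $l_0=l+B_1$. By (4) and (5),
$$\dot p=\delta\big[l_0-\tfrac14(x^2-1)^2-W(y)-3p^2\big].\tag{8}$$
If $l_0<0$, comparison with a Riccati equation shows that no solution exists on $[0,\infty)$.

Let $l_0>0$, and consider a solution defined on $[0,\infty)$. The same comparison gives $p\ge-\sqrt{l_0/3}$ and $\limsup p\le\sqrt{l_0/3}$. After a shift of time we may assume $|p|\le\sqrt{l_0/3}+1$.

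Suppose that $x>1$ and $\dot x\ge0$ at some moment. The equation $\frac{d}{d\tau}(v\dot x)=v(x^3-x)$ keeps $\dot x$ positive afterwards. Then $\ddot x+C\dot x$ has a positive lower bound, so $x\to\infty$. By (8), eventually $\dot p\le-\delta(1+3p^2)$, which is impossible on an infinite interval.

Hence $\dot x<0$ whenever $x>1$. So either $x\le1$ eventually, or $x$ decreases to a limit $x_\infty\ge1$. If $x_\infty>1$, then $\ddot x-C\dot x$ has a positive lower bound, and integration makes $\dot x$ positive, a contradiction. The same reasoning applies to $-x$, and therefore $\limsup|x|\le1$.

For late times, then, $|x|\le1+\delta$. Every unit time interval contains a point where $|\dot x|\le4$, and $|\ddot x|\le C(1+|\dot x|)$. Gronwall's inequality bounds $\dot x$, and (5) then bounds $E_2$. This gives the next statement.

**Statement 2.** *In case V no solution has an infinite future. In the other cases, every solution with an infinite future eventually satisfies $|x|\le1+\delta$ and stays in a compact subset of $\Sigma$ that depends neither on the solution nor on $\delta$.*

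### 2.2. Absence of eternal oscillations

Consider cases III and IV. A free motion with $|x|\le1$ for all $\tau\ge0$ has $0\le E_1\le B_1$. Splitting the time interval into periods, we get
$$\Big|\int_0^{\tau_1}\dot x^2d\tau-\tau_1K_1(E_1)\Big|\le2\pi J_1\le C .$$
The bound by $C$ also holds on separatrices and at rest points, where $K_1=0$. The same estimate holds for $y$. By Statement 1 we can therefore fix $\tau_1$ so that $\int_0^{\tau_1}(\dot y^2-\dot x^2)\,d\tau\ge2$ for all such free motions with $E_2=E_1+l$.

It follows that there is $\eta>0$ such that, for small $\delta$, on the late part of a solution described in Statement 2,
$$|p(\tau)|\le\eta\quad\Longrightarrow\quad p(\tau+\tau_1)-p(\tau)=\frac\delta2\int_\tau^{\tau+\tau_1}(\dot y^2-\dot x^2)\,d\tau'\ge\frac\delta2 .\tag{9}$$
Indeed, otherwise there would be counterexamples with $\delta\to0$ and $p(\tau)\to0$. By compactness a subsequence would converge to a free motion violating the choice of $\tau_1$.

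Take $\delta$ so small that $p$ varies by less than $\eta/3$ during time $\tau_1$. Suppose $|p(\tau)|\le\eta$ at a late moment. By (9), the sequence $p(\tau+n\tau_1)$ increases until it exceeds $\eta$, and afterwards never falls below $2\eta/3$. So for every solution with an infinite future, $p$ eventually has a fixed sign and $|p|\ge\eta/3$.

Now $\dot E_1=-3\delta p\dot x^2$ and $\dot E_2=-3\delta p\dot y^2$, and both energies are bounded. Hence $\dot x$ and $\dot y$ are square integrable. Their derivatives are bounded, so they tend to zero. The $\omega$-limit set therefore consists of singular points. It is connected, so it is a single point.

**Statement 3.** *In cases III and IV, for small $\delta$, every solution with an infinite future tends to a singular point, at which $h\neq0$.*

## 3. Adiabatic cycles on the Einstein–Higgs hypersurface

We now turn to cases I and II. For the phantom field we use the outer branch in case I, and the inner branch in the well $y>0$ in case II. Let $e_i(J)$ be the function inverse to $J_i(E)$.

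### 3.1. The cyclic domain

On $(E_a,B_1)$ put $S(E)=J_1(E)/J_2(E+l)$. Then $(\ln S)'=-\Delta/(K_1K_2)$. By Statement 1, $S$ decreases to a minimum $s_0$ and then increases. Let $s_*$ be the smaller of its two endpoint limits. It is finite, because $S(B_1-0)$ is finite.

For $s_0<s<s_*$ the equation $S(E)=s$ has two roots $E_-<E_+$. Put
$$w_\pm(s)=J_2(E_\pm+l),\qquad P(w)=l+e_1(sw)-e_2(w).\tag{10}$$
If $w=J_2(E+l)$, then $P=e_1(sw)-e_1(S(E)w)$. Hence $P$ is positive on $(w_-,w_+)$ and vanishes at the ends. Moreover,
$$wP_w=w(s\omega_1-\omega_2)=K_1-K_2$$
is positive at $w_-$ and negative at $w_+$. Therefore $3p^2=P(w)$ is a regular closed curve, and *the ratio $\omega_1/\omega_2$ is not constant on it*.

We define the *cyclic domain* $\mathcal C\subset\Sigma$ as the set of points at which both fields lie on the chosen branches and
$$s_0<s=J_1/J_2<s_* .$$
It is open and nonempty. At each of its points $E_2-l\le E_1$, so $s\ge S(E_2-l)$ and $w=J_2$ lies in $[w_-,w_+]$. Thus $\mathcal C$ is foliated by the three-dimensional tori $s=\mathrm{const}$. Each is the product of a curve $3p^2=P(w)$ and the two circles of field phases.

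The adiabatic invariants of the fields are $I_i=vJ_i$. In these variables $P=l+e_1(I_1/v)-e_2(I_2/v)$, and the action of the cosmological cycle is
$$F(I_1,I_2)=\frac1{2\pi}\oint2p\,dv=\frac2{\pi\sqrt3}\int_{v_{\min}}^{v_{\max}}P^{1/2}\,dv=I_2f(s).\tag{11}$$
The turning points are simple, so $f$ is analytic on $(s_0,s_*)$.

### 3.2. The twist property

We shall show that $f''\to-\infty$ as $s\to s_*$. With $w=1/v$ we have
$$\partial_l^2P^{5/2}=\tfrac{15}4P^{1/2},\qquad \partial_{I_1}\partial_{I_2}P^{5/2}=-\tfrac{15}4\,\omega_1\omega_2w^2P^{1/2}.$$
Apply $\partial_l^2\partial_{I_1}\partial_{I_2}$ to $\int P^{5/2}dv$ in the two orders. Since $\partial_{I_1}\partial_{I_2}F=-sf''$ at $I_2=1$, the result is
$$\pi\sqrt3\,sf''=\partial_l\int_{w_-}^{w_+}\omega_1\omega_2P^{-1/2}\,dw .$$

Write $P_w=\omega_1\omega_2D$, where $D=sT_2-T_1$ does not depend on $l$. Let $w_\pm^*$ be the limits of $w_\pm$ as $s\to s_*$. By Statement 1, $P_w$ stays away from zero near these two points.

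Choose a smooth function $\zeta(w)$ that vanishes near $w^*_\pm$ and equals 1 outside small neighborhoods of them. Integrate the part containing $1-\zeta$ by parts, and then differentiate in $l$. This gives
$$-\pi\sqrt3\,sf''=\frac12\int\zeta\,\omega_1\omega_2P^{-3/2}\,dw+\int\partial_w\Big(\frac{1-\zeta}D\Big)P^{-1/2}\,dw .\tag{12}$$
The contribution of any part of the interval away from the ends stays bounded as $s\to s_*$. So does the contribution of an end at which neither field approaches a separatrix.

By the definition of $s_*$, at least one end does approach a separatrix. Either $E_+\to B_1$, or, in case I, $E_-+l\to B_2+0$. (In case II the left end stays regular, because $S(E_a+0)=\infty$.) Near such an end the other field is regular, and (7) gives
$$\partial_w(1/D)=(\partial_wT_1-s\,\partial_wT_2)/D^2>0 .$$
So the contributions of two such ends cannot cancel.

Consider the segment of small fixed length $d$ adjoining such an end. On it $P\le Cd$. At the turning point $1/D$ tends to zero. At the other end of the segment, by (7), the limit of $|1/D|$ is at least $c/|\ln d|$. Hence the lower limit of the contribution of this end to (12) is at least $c\,d^{-1/2}/|\ln d|$. Since $d$ is arbitrarily small, the contribution tends to $+\infty$.

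The analytic function $f''$ is therefore not identically zero, which proves:

**Statement 4.** *In cases I and II the zeros of $f''$ in $(s_0,s_*)$ are isolated.*

## 4. Normal form of the exact system

We work near the compact part of $\mathcal C$ on which $s$ belongs to a fixed closed subinterval of $(s_0,s_*)$. The action–angle variables used below are analytic in a fixed complex neighborhood of this set.

### 4.1. Elimination of the first-order terms

Let $\mathcal H=l+E_1-E_2-3p^2$. Direct differentiation shows that (4) is the Hamiltonian system of $v\mathcal H$ on its zero level, with canonical one-form
$$\varpi=v\dot x\,dx-v\dot y\,dy-\frac2\delta\,p\,dv .$$
Introduce angles $\theta_1,\theta_2$, counted from turning points, so that
$$\dot x\,dx=J_1d\theta_1+dG_1,\qquad -\dot y\,dy=J_2d\theta_2+dG_2 .$$
Each $G_i(J_i,\theta_i)$ is odd and periodic in $\theta_i$, and so has zero mean. Put $G=G_1+G_2$ and $q=p+\delta G/2$. Up to an exact form,
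$$\varpi=I\cdot d\theta-\frac2\delta\,q\,dv,\qquad \mathcal H=P-3q^2+3\delta qG-\tfrac34\delta^2G^2 .$$

Define periodic functions $X_i(J_i,\theta_i,q)$ of zero mean by
$$\omega_1\partial_{\theta_1}X_1=3qG_1,\qquad \omega_2\partial_{\theta_2}X_2=-3qG_2 .$$
Each equation contains only one angle, so no small divisors arise. Apply the flow of the Hamiltonian $v(X_1+X_2)$ for time $\delta$. It changes $\theta$ by $O(\delta)$, changes $\ln v$ and $q$ by $O(\delta^2)$, and changes $P$ by $-3\delta qG+O(\delta^2)$. Keeping the old letters for the new variables, we obtain
$$\mathcal H=P-3q^2+O(\delta^2).\tag{13}$$
The remainder is analytic. It is invariant under the scaling of $(I,v)$, because the transformation commutes with this scaling.

### 4.2. The phase of the cycle as time

For fixed $I$, introduce action–angle variables $(A,t)$ for $P-3q^2$ in the plane $(v,q)$. Here $A=\frac1{2\pi}\oint2q\,dv$, and the angle $t$ increases along the motion and vanishes at the minimum of $v$. The function $P-3q^2$ depends only on $(I,A)$, vanishes at $A=F(I)$, and has nonzero derivative in $A$. By (13), the constraint becomes
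$$A=I_2\big[f(s)+\delta^2Y(s,\theta,t;\delta)\big],\tag{14}$$
with $Y$ analytic and bounded.

The variables $(s,\theta,t)$ are coordinates on our part of $\Sigma$. They differ by $O(\delta)$, in the $C^1$ norm, from their values at $\delta=0$. By (13), $\dot I=O(\delta^2)I_2$, and $\dot t/\delta$ lies between two positive constants.

When $I$ is allowed to vary,
$$-2q\,dv=-A\,dt+dG_3+\Theta\cdot dI,$$
where
$$G_3=\int_0^t(A-2q\,v_t)\,dt,\qquad \Theta=-2q\,\partial_Iv-\partial_IG_3 .$$
Both functions are periodic in $t$, and $\Theta(I,A,t)$ is homogeneous of degree zero in $(I,A)$. Put $\psi=\theta-\Theta/\delta$. Up to an exact form,
$$\varpi=I\cdot d\psi-\delta^{-1}A\,dt .$$
Consequently the trajectories, parametrized by $t$, obey Hamilton's equations in $(I,\psi)$ with the Hamiltonian $A/\delta$ given by (14).

Let $\Theta_0(s,t)$ be the value of $\Theta$ at $A=F(I)$. On the constraint, the implicit function theorem gives
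$$\theta=\psi+\Theta_0(s,t)/\delta+O(\delta).$$
At fixed $(s,t)$ the Jacobian of $\psi\mapsto\theta$ is $1+O(\delta)$. So the measure $ds\,d\psi\,dt$ is comparable with the measure on $\Sigma$, uniformly in $\delta$.

If the remainder in (13) is omitted, then $\theta=\mathrm{const}+\Gamma/\delta$, where $\Gamma(s,t)=t\,\nabla F+\Theta_0$. In that system $\dot\theta=(\omega_1,-\omega_2)$, so $\partial_t\Gamma$ is a positive multiple of this vector. The frequency ratio is analytic and nonconstant on every cycle (Section 3.1). Therefore, for each $s$ and each $k\in\mathbb Z^2\setminus\{0\}$,
$$k\cdot\partial_t\Gamma(s,\cdot)\ \text{ has finitely many zeros in a period.}\tag{15}$$

### 4.3. Homogeneous changes of variables

Fix a real $\bar s$ and put $s=\bar s+\delta\rho$. A Hamiltonian of the form $\delta I_2\,g(\rho,\psi,t)$ generates the equations
$$\frac{d\rho}{dt}=-Lg,\qquad \frac{d\psi_1}{dt}=g_\rho,\qquad \frac{d\psi_2}{dt}=\delta g-sg_\rho,\qquad \frac{d\ln I_2}{dt}=-\delta g_{\psi_2},\tag{16}$$
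where $L=\partial_{\psi_1}-s\,\partial_{\psi_2}$. We also call $g$ the Hamiltonian. For $g=N(\rho)$ the frequency vector satisfies
$$\nu=(N',\ \delta N-sN'),\qquad \nu'=N''\cdot(1,-s).\tag{17}$$

Let $\phi^u$ be the flow of (16) for a Hamiltonian $\chi$, with $t$ frozen, and put $\mathcal U_ug=(I_2\circ\phi^u/I_2)\,g\circ\phi^u$. Then $\partial_u\mathcal U_ug=\mathcal U_u[g,\chi]$, where
$$[g,\chi]=\chi_\rho Lg-g_\rho L\chi+\delta(\chi g_{\psi_2}-g\chi_{\psi_2}).$$
The time-dependent canonical change $\phi^1$ replaces $g$ by $\mathcal U_1g-\int_0^1\mathcal U_u\chi_t\,du$.

Suppose that $g=N(\rho)+R$ and
$$(\partial_t+\nu\cdot\partial_\psi)\chi=R-Q .\tag{18}$$
Since $[N,\chi]=-\nu\cdot\partial_\psi\chi$, the new Hamiltonian is $N+Q+R^+$, with
$$R^+=(\mathcal U_1-1)R-\int_0^1(\mathcal U_u-1)(R-Q)\,du .$$

Our functions will be smooth and $2\pi$-periodic in real $t$, holomorphic on a disc in $\rho$ times a strip in $\psi$, and real for real arguments. We write $\|\cdot\|$ for the supremum norm. Let $\varrho,d\le1$ and $\|\chi\|\le c\varrho d$. By Cauchy's estimates, the change is defined after narrowing the disc by $\varrho$ and the strip by $d$. It displaces $\rho$, $\psi$ and $\ln I_2$ by at most $C\|\chi\|/(\varrho d)$, and
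$$\|R^+\|\le\frac{C}{\varrho d}\,\|\chi\|\,(\|R\|+\|Q\|).\tag{19}$$
The constants depend only on a bound for $|s|$, and not on $N$ or $\delta$.

### 4.4. Passage through the resonances

For the Hamiltonian (14) we have $N=f(s)/\delta^2$, $\nu=\nabla F/\delta$ and $N''=f''(s)$. Let $Y_k(t)$ be the Fourier coefficients of $Y(\bar s,\theta,t;0)$ in $\theta$. Then
$$R=Y_0(t)+\tilde R+O(\delta),\qquad \tilde R=\sum_{k\ne0}Y_k(t)\,e^{ik\cdot(\psi+\Theta_0(s,t)/\delta)} .$$
The imaginary parts of $\Theta_0(s,t)/\delta$ and of $\nu$ are $O(|\rho|)$. We can therefore choose $\rho_0,\sigma\in(0,1)$, independent of $\delta$ and $\bar s$, so that this formula and those below hold for $|\rho|<2\rho_0$, $|\mathrm{Im}\,\psi|<2\sigma$, with the $k$-th terms bounded by $Ce^{-c|k|}$.

The function $\tilde R$ is not small, but its local averages are. Put
$$\chi=-\int_0^1(1-u)\,\tilde R(\rho,\psi+u\nu,t+u)\,du,\qquad \tilde Q=\int_0^1\tilde R(\rho,\psi+u\nu,t+u)\,du .$$
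Integration by parts gives $(\partial_t+\nu\cdot\partial_\psi)\chi=\tilde R-\tilde Q$.

Since $s-\bar s=\delta\rho$, the $k$-th term of either integral has the form
$$\int_0^1m_k(u)\,e^{ik\cdot\Gamma(\bar s,t+u)/\delta}\,du ,$$
where the $C^1$ norm of $m_k$ is bounded uniformly in $\rho,\psi,t,\delta$. Remove small neighborhoods of the stationary points of the phase, which are finite in number by (15), and integrate by parts on the remainder. This shows that the term tends to zero uniformly as $\delta\to0$. The bound $Ce^{-c|k|}$ then gives $\|\chi\|+\|\tilde Q\|\to0$.

By (19), the transformed Hamiltonian is $N+Y_0(t)+o(1)$. Let $\bar Y$ be the mean of $Y_0$. A shift of $\psi_2$ by $\delta\int_0^t(Y_0-\bar Y)\,dt$ replaces $Y_0$ by the constant $\bar Y$, which we include in $N$. We arrive at the following normal form.

**Statement 5.** *For each fixed $\bar s$, a homogeneous canonical change of variables brings the Hamiltonian on $|\rho|<\rho_0$, $|\mathrm{Im}\,\psi|<\sigma$ to the form $N(\rho)+R$, where $N''=f''(\bar s+\delta\rho)$ and $\|R\|\to0$ as $\delta\to0$. The change preserves $t$ and tends to the identity together with its first derivatives in $(\rho,\psi)$.*

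## 5. Phase trajectories on an infinite time interval

### 5.1. Construction of invariant tori

Suppose that $M^{-1}\le|N''|\le M$ and that
$$|k_1-k_2\bar s|\ge c_0|k|^{-2}\qquad\text{for all } k\in\mathbb Z^2\setminus\{0\}.\tag{20}$$
Let $\|R\|\le r_0^{30}$, where $r_0$ is small. In this subsection the constants, and the required smallness of $r_0$, depend only on $M,c_0,\bar s,\rho_0,\sigma$. Put
$$r_{n+1}=r_n^3,\qquad d_n=2^{-n}\sigma/20,\qquad \sigma_0=\sigma,\qquad \sigma_{n+1}=\sigma_n-5d_n\ge\sigma/2 .$$

A *cell of generation $n$* is a closed interval of length $r_n$, together with a change of variables $\Psi_n$. This change is defined on the disc of radius $r_n$ about the center of the interval and on the strip $|\mathrm{Im}\,\psi|<\sigma_n$. It brings the Hamiltonian to the form $N_n+R_n$, with
$$\|R_n\|\le r_n^{30},\qquad \|N_n''-N''\|\le\sum_{j<n}r_j^{23}.$$
For $n=0$ we divide $[-\rho_0/2,\rho_0/2]$ into intervals of length $r_0$, discard the remainder, and take $\Psi_0$ to be the identity.

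For the inductive step, write $r=r_n$, $d=d_n$, $\gamma=r^{5/2}$ and $k_*=r^{-1/32}$.

*Exclusion of resonances.* Call a point of the cell *good* if $\mathrm{dist}(k\cdot\nu,\mathbb Z)\ge\gamma$ for $0<|k|\le k_*$. By (17),
$$(k\cdot\nu)'=N_n''\,\ell_k(\rho),\qquad \ell_k(\rho)=k_1-k_2(\bar s+\delta\rho).$$
For any affine function $\ell$, the set $\{|\rho|\le1:|\ell|<\sqrt\gamma\}$ has length at most $4\sqrt\gamma/|\ell(0)|$. This is trivial if $|\ell(0)|\le2\sqrt\gamma$. Otherwise the set is empty unless the slope has modulus at least $|\ell(0)|/2$, and the bound follows. For $\ell_k$, (20) bounds this length by $C|k|^2\sqrt\gamma$, uniformly in $\delta$.

The rest of the cell consists of at most two intervals. On each, $k\cdot\nu$ is monotone, has derivative of modulus at least $c\sqrt\gamma$, and varies by at most $C|k|$. The points where it is within $\gamma$ of an integer therefore occupy length at most $C|k|\sqrt\gamma$. Summing over $k$, the points that are not good occupy length at most $Ck_*^4\sqrt\gamma=Cr^{9/8}$.

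Divide the cell into intervals of length $r^3$, discarding the remainder, and keep those containing a good point. The fraction of the cell that is lost is at most $Cr^{1/8}$. On the disc of radius $4r^3$ about the center of a kept interval, $k\cdot\nu$ varies by at most $Ck_*r^3\ll\gamma$. Hence $|e^{2\pi ik\cdot\nu}-1|\ge c\gamma$ on this disc for $0<|k|\le k_*$.

*Reduction of the perturbation.* Suppose the perturbation on this disc has norm at most $\epsilon$, where $r^{53}\le\epsilon\le r^{30}$. Denote its Fourier coefficients in $\psi$ by $\hat R_k$, and its mean over $(\psi,t)$ by $\bar R(\rho)$. Define $\chi$ by the coefficients
$$\chi_0=\int_0^t(\hat R_0-\bar R)\,dt,\qquad \chi_k=\frac1{e^{2\pi ik\cdot\nu}-1}\int_0^{2\pi}e^{iuk\cdot\nu}\hat R_k(\rho,t+u)\,du\quad(0<|k|\le k_*).$$
Then (18) holds, with $Q$ equal to $\bar R$ plus the harmonics with $|k|>k_*$. On the strip narrowed by $d$,
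$$\|\chi\|\le C\epsilon\gamma^{-1}d^{-2}\le\epsilon r^{-3},\qquad \|Q-\bar R\|\le C\epsilon d^{-2}e^{-k_*d/2}\le\epsilon^2 .$$
These inequalities hold for all $n$ once $r_0$ is small, because $r_n=r_0^{3^n}$.

Include $\bar R$ in the integrable part and apply (19) with $\varrho=r^3$. The new perturbation has norm at most $\epsilon^2r^{-7}$. The frequencies change by $O(r^{27})$, so the bounds on the divisors persist.

We carry out this operation twice. The bound on the perturbation passes from $r^{30}$ to $r^{53}$, and then to $r^{99}\le r_{n+1}^{30}$. The radius of the disc decreases to $2r^3$, and the strip is narrowed by $4d$. After a further narrowing by $r^3$ and $d$, Cauchy's estimates give the following bounds:

- $N_n''$ has changed by at most $r^{23}$;
- the composite change displaces $\rho$, $\psi$ and $\ln I_2$ by at most $r^{23}$;
- the first derivatives of this displacement in $(\rho,\psi)$ are at most $r^{19}$.

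Each kept interval is thus a cell of generation $n+1$. All the maps $\Psi_n$ are within $O(r_0^{19})$ of the identity in the $C^1$ norm with respect to $(\rho,\psi)$.

*Passage to the limit.* A nested sequence of cells determines a point $\rho_\infty$. The maps $\Psi_n(\rho_\infty,\psi,t)$, including their components $\ln I_2$, converge uniformly. The frequencies $\nu_n(\rho_\infty)$ also converge.

During time $2\pi$, a trajectory of $N_n+R_n$ starting at $\rho_\infty$ differs by $O(r_n^{28})$ from the linear motion with constant $\rho$ and $I_2$. Hence the limit map sends linear motions to exact solutions. For each $t$, its $\psi$-component is the identity plus a map with small Lipschitz constant. The image is therefore an invariant torus that is the graph of a continuous function $\rho(\psi,t)$. Along a solution on this torus, $\ln I_2$ is a constant plus a continuous function on the torus.

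*Measure.* Let $Z_n$ be the union of the sets $\Psi_n(\text{cell}\times\mathbb T^3)$ over all cells of generation $n$. The change made at one step maps a kept interval times $\mathbb T^3$ onto a set covering that product except for boundary layers of width $r_n^{23}$. The Jacobians of the $\Psi_n$ are at most 2. Hence $Z_n\setminus Z_{n+1}$ has measure at most $Cr_n^{1/8}$, and the complement of $\bigcap Z_n$ in the slab $|\rho|\le\rho_0/2$ has measure at most $Cr_0^{1/8}$.

A point of $\bigcap Z_n$ belongs to the image of some cell of each generation. Each generation is finite, so a diagonal argument selects a nested sequence from the ancestors of these cells. The point is within $O(r_n)$ of the corresponding torus for every $n$, and so lies on it.

**Statement 6.** *Assume (20) and $M^{-1}\le|N''|\le M$. As $\|R\|\to0$, the fraction of the slab $|\rho|\le\rho_0/2$ filled by invariant tori tends to one, uniformly in $\delta\in(0,1]$. The tori are graphs over $(\psi,t)$ with small Lipschitz constant in $\psi$. On them the motion and $\ln I_2$ are quasi-periodic in $t$.*

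### 5.2. The oscillatory mode

Almost every $\bar s$ satisfies (20) with some $c_0>0$. By Statement 4, almost every $\bar s$ also has $f''(\bar s)\ne0$. Call $\bar s$ *admissible* if it has both properties. For each admissible value and small $\delta$, Statements 5 and 6 give invariant tori of the exact system. They are graphs $s(\psi,t)=\bar s+O(\delta)$.

Let $\mathcal K\subset\mathcal C$ be compact, and let $\eta>0$. Choose finitely many admissible values, with gaps less than $\eta/4$, whose range contains in its interior all values of $s$ on $\mathcal K$. For small $\delta$ there is an invariant torus near each of them.

The closed region between two neighboring tori is compact. A trajectory cannot leave it, since it cannot cross an invariant torus. Every solution starting in $\mathcal K$ therefore exists for all $\tau$, and the ratio $J_1/J_2$ changes by less than $\eta$ during the whole evolution.

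Because $\dot t\asymp\delta$, such a solution completes infinitely many cycles in both directions of time. During one cycle $s$ and $\ln I_2$ change by $O(\delta)$. Thus the point $(J_2,p)$ goes around the curve $3p^2=P(w)$ with an error $O(\delta)$, where $s$ has its current value. In particular $h$ takes both signs, and the ratio of the extreme values of $v$ is $w_+/w_-+O(\delta)$.

It remains to estimate the measure of the tori. Let $\mathcal N$ be a measurable hull of the set of points of $\mathcal K$ lying on none of them. By Fubini's theorem,
$$\operatorname{meas}\mathcal N=\int\frac{\operatorname{meas}\big(\mathcal N\cap\{|s-\bar s|\le\delta\rho_0/2\}\big)}{\delta\rho_0}\,d\bar s .$$
The integrand is uniformly bounded and is supported in a fixed interval. It tends to zero at every admissible $\bar s$. By dominated convergence, $\operatorname{meas}\mathcal N\to0$.

On each torus the scale factor is a positive quasi-periodic function of $t$, bounded away from zero, because $v/I_2$ is a positive continuous function there. We have proved the main existence result.

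**Statement 7.** *In cases I and II, let $\mathcal K$ be any compact subset of the cyclic domain $\mathcal C$, and let $\eta>0$. For all sufficiently small $\delta$ the following hold.*

1. *Every solution starting in $\mathcal K$ exists for all $\tau\in\mathbb R$ and stays in a compact subset of $\mathcal C$. The ratio $s=J_1/J_2$ satisfies $|s(\tau)-s(0)|<\eta$ for all $\tau$.*
2. *The solution consists of a doubly infinite sequence of cycles of duration of order $1/\delta$. In each cycle $h$ takes both signs, and $a_{\max}/a_{\min}$ differs by less than $\eta$ from $(w_+/w_-)^{1/3}$ evaluated at $s(0)$.*
3. *Outside a set of measure less than $\eta$, the points of $\mathcal K$ lie on invariant three-dimensional tori. For these solutions $0<\inf a\le\sup a<\infty$, so all timelike and null geodesics are complete.*

### 5.3. The criterion for eternal oscillations

Call a solution *eternally oscillating* if it exists for all $\tau\in\mathbb R$, its phase trajectory is bounded, and $h$ changes sign at arbitrarily early and arbitrarily late times. Take $\mathcal K$ with nonempty interior in Statement 7, and combine the result with Statements 2 and 3. This gives the criterion.

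**Statement 8.** *Fix $\mu>0$, $\beta/\alpha>0$ and $\alpha\lambda$ so that $\lambda\lambda_\alpha\lambda_\beta\lambda_0\neq0$. There is $\alpha_*$ such that for every $\alpha>\alpha_*$ the following properties of the model (1), (2) are equivalent:*

1. *$\lambda\lambda_\alpha<0$ or $\lambda_\beta\lambda_0<0$;*
2. *some solution with an infinite future does not tend to a singular point;*
3. *some solution has zeros of $h$ at arbitrarily late times;*
4. *the eternally oscillating solutions contain a nonempty open subset of the Einstein–Higgs hypersurface;*
5. *the solutions whose scale factor stays between two positive constants for all $\tau\in\mathbb R$ have positive measure.*

**Note 1.** The expansion factor of a cycle can be arbitrarily large. Take $B_2>B_1$ and $0<E'<E''<B_1$. For $l=0$, strict concavity of $\kappa$ gives $K_1<K_2$, so $S(E')<S(E'')$. This inequality persists for small $l<0$, which belongs to case II. The cycle $s=S(E'')$ then has $E_+=E''$ and $E_-<E'$. Therefore
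$$w_+/w_-=J_1(E_+)/J_1(E_-)>J_1(E'')/J_1(E'),$$
and the right side is unbounded as $E'\to0$.

**Note 2.** The threshold $\alpha_*$ has not been computed, and the four boundary values of $\lambda$ are not treated. The numerical oscillatory example of [1] has $\lambda=-0.02$ and $\lambda_\alpha=0.23$, so it belongs to case I. It has $\alpha=1$, however, and we do not claim that this exceeds $\alpha_*$.

**Note 3.** Stability is established here within the class of flat homogeneous isotropic solutions. For trajectories between the tori, the fields and the curvature remain bounded, but a slow drift of the overall scale from cycle to cycle is not excluded.

## 6. Conclusion

The oscillatory mode found numerically in [1] has been placed on an infinite time interval and delimited in parameter space, in the regime of small vacuum values. In contrast to the exact solutions of [2], it requires no direct interaction of the fields and no equality between the constants or the initial amplitudes. In contrast to the tori of [6], the tori obtained here are not confined to a neighborhood of an equilibrium, and they also trap the solutions lying between them.

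The principal results, for small vacuum values of the fields, are as follows.

1. Apart from four boundary values of $\lambda$, eternal oscillations exist exactly when $\lambda\lambda_\alpha<0$ or $\lambda_\beta\lambda_0<0$. Their existence can thus be read off from the list of singular points that are present.
2. Whenever eternal oscillations exist, they occupy an open set. This set includes any given compact part of the cyclic domain once $\delta$ is small enough.
3. The ratio of the adiabatic invariants of the two fields is conserved for all time, with an error tending to zero with $\delta$, despite the passages through resonances. No arithmetic condition on the masses is required.
4. Invariant tori fill compact parts of the cyclic domain up to a measure tending to zero. They describe nonsingular universes whose scale factor is bounded above and away from zero.
5. Outside the stated parameter range, every solution either ends in finite time or tends to a de Sitter singular point.
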